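\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{How many iterates of $x^2+a$ does one have to check?}
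\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stoll showed that for half of the rational numbers $a$ outside the interval $(-2,-1.310\ldots)$, the arboreal Galois representation of $x^2+a$ is surjective if it is so at level two. He conjectured that the interval can be shrunk to $(-2,-1.543\ldots)$, where his method stops. We prove this conjecture and shrink the interval further to $(-2,-1.754\ldots)$, which is optimal. Outside $(-2,-1.985\ldots)$, level four suffices. With no interval excluded, we obtain surjectivity for a set of density $2/3$ in $\Q$. On each periodic window in $(-2,-1.543\ldots)$, a fixed level suffices for all rational $a$, with no congruence condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $a=r/s$ be a rational number, with $r,s$ coprime and $s>0$, and put $f=f_a=x^2+a$. Unless $a\in\{-1,0\}$, the iterated preimages of $0$ under $f$ form a complete binary tree $T$, and we obtain a representation
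\[ \rho_a\colon \Gal_\Q\to\Aut(T)\,. \]
We write $\rho_a^N$ for the action on the first $N$ levels of $T$.

\begin{Question}
For which $a$ and $N$ does the surjectivity of $\rho_a^N$ imply that of $\rho_a$?
\end{Question}

Following a question of Hindes~\cite{Hi15}, Stoll conjectures that one value of $N$ works for all $a$, and he gives evidence for $N=4$ \cite[Section~8]{St26}. See \cite{Jo13} for background, and \cite{HJ26} for related results with preperiodic base points.

\begin{Definition}
Define $C_n\in\Z[t]$ by $C_0=0$ and $C_{n+1}=C_n^2+t$, and put $x_n=C_n(a)$.
\end{Definition}

We use the following criterion from \cite{St92}; see also \cite[Proposition~1.7]{St26}.

\begin{Proposition}\label{P:crit}
$\rho_a^n$ is defined and surjective if and only if no nonempty subfamily of $(-a,x_2,\dots,x_n)$ has a square product.
\end{Proposition}

We have $C_n=\prod_{d\mid n}B_d$ with monic polynomials $B_d\in\Z[t]$ whose pairwise resultants are $\pm1$. This is attributed to Poonen; see the proof of \cite[Proposition~8.2]{St26}. So the integers
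\[ b_n=b_n(r,s)=s^{\deg B_n}B_n(r/s) \]
are coprime to each other and to $s$, and the numerator of $x_n$ is $\prod_{d\mid n}b_d$.

\begin{Definition}
An index $n\ge3$ is \emph{exceptional} for $a$ if $|b_n|$ is a square.
\end{Definition}

If $n\ge 3$ is not exceptional, then some prime has odd valuation in $x_n$ and valuation zero in $x_1,\dots,x_{n-1}$. This gives the reduction used in \cite{Od88,St92}.

\begin{Corollary}\label{C:crit}
Let $N\ge2$. If no $n>N$ is exceptional for $a$, then $\rho_a$ is surjective if and only if $\rho_a^N$ is.
\end{Corollary}

We split the twelve possible classes of $(r,s)$ modulo $4$ into three sets:
\begin{gather*}
\CR_+=\{(0,1),(3,1),(2,3),(1,0)\}\,,\qquad \CR_-=\{(0,3),(1,3),(2,1),(3,0)\}\,,\\
\CR_0=\{(1,1),(3,3),(1,2),(3,2)\}\,.
\end{gather*}

\begin{Definition}
Let $\CB$ consist of the rational $a>-2$ with class in $\CR_-\cup\CR_0$ and the rational $a<-2$ with class in $\CR_+\cup\CR_0$. For $m\ge2$, let $\theta_m$ be the smallest real root of $C_m$, so
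\[ \theta_3\approx-1.754878\,,\qquad \theta_4\approx-1.940800\,,\qquad \theta_5\approx-1.985424\,. \]
\end{Definition}

Densities always refer to the ordering of $\Q$ by the height $\max\{|r|,s\}$. The set $\CB$ has density $2/3$.

The closest earlier result is \cite[Theorem~6.1]{St26}, which extends work on integral $a$ by Stoll and Li \cite{St92,Li20}. Its congruence conditions (C1)--(C3) select six of the eight classes that $\CB$ allows on either side of $-2$. For these classes it shows that $N=2$ suffices when $a\le-2$ or $a>\alpha'\approx-1.3107$. Let $\alpha\approx-1.5437$ be the real root of $t^3+2t^2+2t+2$. On $(\alpha,\alpha')$ the theorem leaves a set of density zero undecided, and \cite[Conjecture~6.2]{St26} predicts that $N=2$ suffices there too. The interval $(-2,\alpha)$ is excluded, because the method needs to control the sign of $x_n+x_{n+1}$ for all $n$.

Our main result, Theorem~\ref{T:main}, excludes no interval. For $a\in\CB$ it gives the following.
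\begin{itemize}
\item $N=2$ suffices outside $(-2,\theta_3)$. This proves \cite[Conjecture~6.2]{St26}. The statement fails on a dense subset of $(-2,\theta_3)$, so the range is optimal.
\item $N=3$ suffices outside $(-2,\theta_4)$, and $N=4$ suffices outside $(-2,\theta_5)$.
\item Every $a\in\CB$ has only finitely many exceptional indices. So the image of $\rho_a$ has finite index whenever the iterates of $f$ are irreducible.
\item $\rho_a$ is surjective for all $a\in\CB$ outside a set of density zero.
\end{itemize}
In Section~\ref{S:windows} we remove the congruence conditions on an open dense subset of $(-2,\alpha)$, at the price of a larger $N$. The conjecture for all $a\in\Q$ remains open; see Remark~\ref{R:open}.

The idea is to look at signs at the real roots of $B_n$. By Hilbert reciprocity, an exceptional index $n$ forces every unit of $\Z[t]/(B_n)$ to be negative at an even number of the roots on one side of $a$. We turn these parity conditions into inequalities between the $x_j$ that contradict each other, however the orbit behaves elsewhere.

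Several ingredients have a history. Pairing $r-s\theta$ with other elements of $\Q(\theta)$ is familiar from descent and Brauer--Manin obstructions on hyperelliptic curves \cite{BS09,CV15}. Our units are dynamical units in the sense of \cite{MS95}. The moduli $x_j+x_{j+1}$ and $x_j+x_{j+2}$, and the idea of attacking a relation at its smallest index, are taken from \cite{St26}, which builds on \cite{St92,Li21}. Running Euclid's algorithm on the indices in a Jacobi symbol is a known technique for Lucas sequences \cite{Ro83,Gr12}.

\subsection*{AI declaration}
This note was written by Claude (Anthropic's AI model). Its results have not been formalized, and no proof depends on a machine computation.

\section{Units and reciprocity}

For $n\ge3$ put $k=k(n)=n/\rad(n)$ and $S_n=\{ke : e\mid\rad(n)\}$. By M\"obius inversion,
\begin{equation}\label{E:mob}
B_n=\prod_{d\in S_n}C_d^{\,\mu(n/d)}\,.
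\end{equation}
We call a finite set of integers \emph{even mod $\ell$} if every residue class mod $\ell$ contains an even number of its elements. If $\ell\mid k(q-1)$ for some prime $q\mid n$, then pairing $d$ with $dq$ shows that $S_n$ is even mod $\ell$. In particular, $S_n$ is even mod $2$.

We have $|B_n(t)|=1$ for $t\in\{0,-1,-2\}$ and $n\ge3$. This follows from the resultants with $B_1=t$ and $B_2=t+1$, and from $|C_d(-2)|=2$. In particular, $b_n$ is odd. For $n\ge2$, induction shows that $C_n(t)$ is positive for $t>0$, lies in $[t,0)$ for $-1<t<0$, and is at least $-t$ for $t\le-2$. So for $n\ge3$ all real roots of $B_n$ lie in $(-2,-1)$. On that interval,
\begin{equation}\label{E:core}
t=C_1(t)\le C_j(t)\le C_2(t)<-t\qquad\text{for all $j\ge0$.}
\end{equation}

\begin{Lemma}\label{L:unit}
Let $j\ge0$ and $d,\ell\ge1$. In any field, a common root of $C_d$ and $C_{j+\ell}\pm C_j$ is a root of $C_\ell$. Hence $C_{j+\ell}\pm C_j$ is a unit modulo $B_n$ when $n\nmid\ell$.
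\end{Lemma}

\begin{proof}
At a common root, the sequence $(C_i)_{i\ge0}$ has period $d$, and it has period $\ell$ from $i=j+1$ on. So it has period $\ell$ throughout. If $n\nmid\ell$, then $B_n$ and $C_\ell$ have resultant $\pm1$, so $C_{j+\ell}\pm C_j$ is nonzero in every residue field of $\Z[t]/(B_n)$.
\end{proof}

We write $(\cdot,\cdot)_v$ for the quadratic Hilbert symbol. Roots are counted with multiplicity. In the next lemma $s$ may have any sign or be zero, and a Jacobi symbol modulo $1$ is $1$.

\begin{Lemma}\label{L:rec}
Let $n\ge3$ and let $U\in\Z[t]$ be a unit modulo $B_n$. For coprime integers $r,s$, the sign
\[ \Leg{U(r/s)}{|b_n(r,s)|}\prod_{\theta\in\R,\ B_n(\theta)=0}\bigl(r-s\theta,U(\theta)\bigr)_\infty \]
depends only on $(r,s)$ modulo $4$.
\end{Lemma}

\begin{proof}
For each irreducible factor of $B_n$, take a root $\theta$ and apply the product formula in $\Q(\theta)$ to $\xi=r-s\theta$ and the unit $u=U(\theta)$. The product of the norms of the elements $\xi$ is $b_n$.

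An odd prime $\mathfrak q\nmid\xi$ contributes $1$. If $\mathfrak q\mid\xi$ lies above $q$, then $q\nmid s$ and $\theta\equiv r/s\bmod\mathfrak q$. So $\mathfrak q$ contributes $\bigl(\frac{U(r/s)}{q}\bigr)$ raised to the power $v_{\mathfrak q}(\xi)[\F_{\mathfrak q}:\F_q]$. Together, the odd primes give the Jacobi symbol in the statement.

The displayed sign is therefore the product of the symbols $(\xi,u)_{\mathfrak q}$ with $\mathfrak q\mid2$. At such a prime $\xi$ is a unit, and changing $(r,s)$ within its class multiplies $\xi$ by a local unit $\gamma\equiv1\bmod4$. Adjoining $\sqrt\gamma$ gives an unramified extension, so $(\gamma,u)_{\mathfrak q}=1$.
\end{proof}

\begin{Corollary}\label{C:parity}
Let $n$ be exceptional for $a$ and let $U$ be a unit modulo $B_n$. If the class of $a$ is in $\CR_-$, then $U$ is negative at an even number of the real roots $\theta<a$ of $B_n$. If the class is in $\CR_+$, then the same holds for the roots $\theta>a$.
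\end{Corollary}

\begin{proof}
The classes in $\CR_+$ are represented by $(r',s')=(0,1)$, $(-1,1)$, $(2,-1)$, $(1,0)$. These pairs satisfy $|b_n(r',s')|=1$ and $r'-s'\theta>0$ for all $\theta\in(-2,-1)$. Their negatives represent $\CR_-$. Now compare $(r,s)$ with its representative in Lemma~\ref{L:rec}; both Jacobi symbols are $1$.
\end{proof}

To compute such parities, we write $[\,\cdot\,]\in\F_2$ for the truth value of a statement.

\begin{Definition}
Fix an interval $(t_0,t_1)$. For nonzero real polynomials $P,Q$ without a common root in it, let $\ip{P,Q}\in\F_2$ be the number of roots of $P$ in $(t_0,t_1)$ at which $Q$ is negative.
\end{Definition}

This symbol is additive with respect to products in $P$, and it only depends on the values of $Q$ at the roots of $P$. If $PQ$ does not vanish at the endpoints, then
\begin{equation}\label{E:flip}
\ip{P,Q}+\ip{Q,P}=\sum_{i=0}^1[P(t_i)<0]\,[Q(t_i)<0]\,,
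\end{equation}
since the left-hand side counts the jumps of $t\mapsto[P(t)<0]\,[Q(t)<0]$ modulo $2$.

\section{The classes in $\CR_0$}

Two of Stoll's six classes lie in $\CR_0$, where Corollary~\ref{C:parity} does not apply. We deal with $\CR_0$ first, using units that are positive at all real roots.

\begin{Proposition}\label{P:R0}
If the class of $a$ is in $\CR_0$, then no index is exceptional for $a$.
\end{Proposition}

\begin{proof}
Let $n\ge3$. When $n\nmid\ell$, the polynomial $U_\ell=t(C_{\ell+1}+C_1)$ is a unit modulo $B_n$, and by \eqref{E:core} it is positive at the real roots. By Lemma~\ref{L:rec}, $\bigl(\frac{U_\ell(a)}{|b_n|}\bigr)$ depends only on $\pm(r,s)$ modulo $4$. So it is enough to find, for each of $a=1$ and $a=1/2$, some $\ell$ that makes this symbol $-1$.

Put $\eta=-1$ if $a=1$ and $\eta=1$ if $a=1/2$, and let $y_\ell=x_{\ell+1}+a$. We work in $\Z[1/2]$ and take Jacobi symbols with respect to the odd part of the modulus. The numbers $x_d$ and $y_\ell$ are coprime: by Lemma~\ref{L:unit}, a common odd prime divisor would divide $x_\ell$, and hence $2a$. By \eqref{E:mob}, we need $\ell$ such that
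\begin{equation}\label{E:goal}
\prod_{d\in S_n}\Leg{ay_\ell}{x_d}=-1\,.
\end{equation}

The classes in $\Q_2^\times/\Q_2^{\times2}$ are as follows.
\begin{itemize}
\item For $a=1$, the class of $x_d$ is $2$ for $d=2$, $5$ for odd $d\ge3$, and $10$ for even $d\ge4$. The class of $y_\ell$ is $3$ for odd $\ell$ and $6$ for even $\ell$. (Compute modulo $16$.)
\item For $a=1/2$, the classes of $x_2$ and $y_1$ are $3$ and $5$, and all later $x_d$ and $y_\ell$ are squares.
\end{itemize}
So $(x_d,y_\ell)_2=\eta^{d+\ell}$ for $d\ge3$, and $(x_2,y_\ell)_2$ does not depend on $\ell$. For $d\ge2$ and $\ell\ge1$ set
\[ I(d,\ell)=\eta^\ell\Leg{x_d}{y_\ell}=\eta^\ell(x_d,y_\ell)_2\Leg{y_\ell}{x_d}\,. \]
The congruences $x_{d+\ell}\equiv x_d\bmod y_\ell$ and $y_{\ell+d}\equiv y_\ell\bmod x_d$ give
\[ I(d+\ell,\ell)=I(d,\ell)=I(d,\ell+d)\,. \]
For $d\ge3$ we have $\bigl(\frac{a}{x_d}\bigr)=1$, and so $\bigl(\frac{ay_\ell}{x_d}\bigr)=\eta^dI(d,\ell)$. A direct computation and the congruence $ay_{d-1}\equiv a^2\bmod x_d$ show that
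\[ I(2,1)=-\eta\qquad\text{and}\qquad I(d,d-1)=\eta\quad\text{for odd $d\ge3$.} \]

\emph{Case 1: $n$ is odd and squarefree.} Take $\ell=1$. The factor in \eqref{E:goal} is $1$ for $d=1$ and $-1$ for the other $d$, of which there is an odd number.

\emph{Case 2: $2\in S_n$.} Take $\ell=2$. For $a=1/2$ we have $ay_2=25/32$, and only $d=2$ contributes $-1$. For $a=1$ we have $ay_2=6$. The odd part of $x_d$ is $1$ for $d\le2$, is $5\bmod24$ for odd $d\ge3$, and is $13\bmod24$ for even $d\ge4$. So exactly the even $d\ge4$ contribute $-1$, and their number is odd.

\emph{Case 3: $k\ge3$.} Put $R=\rad(n)/\rad(k)$ and choose $\ell>0$ with $R\mid\ell$ and $\ell\equiv(-1)^k-k\bmod k^2$. Since $S_n$ is even mod $2$, the product in \eqref{E:goal} is the product of the $I(keg,\ell)$ over $e\mid\rad(k)$ and $g\mid R$. The number of divisors $e$ is even. For $g>1$, Euclid's algorithm gives $I(keg,\ell)=I(g,g)$, so these factors cancel. Now let $g=1$.

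If $k$ is even, then $I(k,\ell)=I(k,1)=-\eta$. For $e\ge2$,
\[ I(ke,\ell)=I(ke,ke-k+1)=I(k-1,ke-k+1)=I(k-1,e)\,. \]
This equals $I(3,2)=\eta$ for $e=2$, and $I(e-1,e)=I(e-1,1)=-\eta$ for $e\ge3$.

If $k$ is odd, then $I(k,\ell)=I(k,k-1)=\eta$. For $e\ge3$,
\[ I(ke,\ell)=I(k+1,ke-k-1)=I(k+1,k+1-e)=I(e,k+1-e)=I(e,1)=-\eta\,. \]
Either way, exactly one factor differs from the others, so the product is $-1$.
\end{proof}

\section{Sign information}\label{S:sign}

The polynomials $w_j=-C_j/t$ satisfy $w_2=-t-1$ and $w_{j+1}=-tw_j^2-1$. By induction, on $[-2,\theta_j]$ the function $w_j$ decreases strictly from $1$ to $0$, and $w_{j+1}$ decreases strictly from $1$ to $-1$. In particular, $-1=\theta_2>\theta_3>\cdots$. For $-2<t<-1$, convexity and $C_3-C_2=t^3(t+2)<0$ give
\begin{equation}\label{E:down}
f_t(y)<y\qquad\text{for }0\le y\le C_2(t)\,.
\end{equation}
So the $C_j(t)$ with $j\ge2$ cannot all be positive, which means that $\theta_m\to-2$.

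In this section and the next, we fix a rational number $a\in(-2,-1)$, with no condition on its class. We define $m\ge3$ by
\[ \theta_m<a<\theta_{m-1}\,. \]
Then $C_2,\dots,C_{m-1}$ are positive on $[-2,a]$, and $x_m<0$. The $x_j$ with $j\ge0$ have distinct denominators, so $x_i\ne\pm x_j$ for $i\ne j$. We take $\ip{\cdot,\cdot}$ on the interval $(-2,a)$ and put
\[ \sigma_{j,\ell}=[x_j+x_{j+\ell}<0]\qquad\text{and}\qquad\nu_d=\ip{C_d,-1}\,. \]
Thus $\nu_1=0$, and $\nu_d=[x_d<0]$ for $d\ge2$.

\begin{Lemma}\label{L:sign}
Let $j\ge2$.
\begin{enumerate}[\upshape(1)]
\item One of $x_j,\dots,x_{j+m-2}$ is negative.
\item If $\sigma_{j,1}=0$, then $x_j>0$.
\item If $x_j>0>x_{j+1}$, then $\sigma_{j,1}\ne\sigma_{j,2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $x_j\le x_2$, and $f$ increases on $[0,\infty)$. If all these numbers were positive, we would get $x_{j+m-2}\le x_m<0$.

(2) The convex function $y+f(y)$ is negative at $a$ and at $0$, hence on $[a,0]$.

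(3) We have $y+f(f(y))=(y+f(y))(f(y)-y+1)$. The last factor is convex and negative at $0$ and at $\sqrt{-a}$, and $x_j$ lies between these points.
\end{proof}

For $d\ge1$, $j\ge0$ and $1\le\ell<m$, we set
\[ \psi_d(j,\ell)=\ip{C_d,C_j+C_{j+\ell}}\,. \]
This is defined by Lemma~\ref{L:unit}, since $C_\ell$ has no root in $[-2,a]$. It depends only on $j$ modulo $d$, and it vanishes for $d<m$.

\begin{Lemma}\label{L:psi}
Let $1\le\ell<m$.
\begin{enumerate}[\upshape(1)]
\item $\psi_d(0,1)=\psi_d(1,\ell)=\nu_d$. Also $\psi_d(0,\ell)=0$ for $\ell\ge2$, and $\psi_d(j,1)=0$ for $2\le j\le m-2$.
\item $\psi_m(j,\ell)=1$ if and only if $j\equiv1$ or $j+\ell\equiv1\bmod m$.
\item For $j\ge2$ there is a function $\pi_{j,\ell}\colon\Z\to\F_2$ of period $\ell$ such that
\[ \delta_d(j,\ell):=\psi_d(j,\ell)+\nu_d\sigma_{j,\ell}+\pi_{j,\ell}(d) \]
vanishes for all $d>j$. We have $\pi_{j,1}=\sigma_{j,1}$, and for $\ell\ge2$,
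\begin{equation}\label{E:pi}
\pi_{j,\ell}(j-u)=\nu_{j+\ell-u}\bigl(\sigma_{j,\ell}+[x_u+x_j<0]\bigr)\qquad(0\le u<\ell)\,.
\end{equation}
\item $\delta_j(j,\ell)=\sigma_{j,\ell}$ for $j\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $(-2,a]$ we have $C_1+C_i<0$ for all $i$ by \eqref{E:core}, and $C_2,\dots,C_{m-1}>0$. This gives (1). It also gives (2), since $\nu_m=1$ and indices can be reduced modulo $m$ at a root of $C_m$.

(3) Let $M=C_j+C_{j+\ell}$, and put $\pi_{j,\ell}(d)=\ip{M,C_d}$ for $d>j$. Then $\delta_d(j,\ell)=0$ by \eqref{E:flip}. At a root of $M$ we have $C_{d+\ell}=C_d$ for $d>j$, so $\pi_{j,\ell}$ extends to a function of period $\ell$.

If $\ell=1$ and $t\in(-2,a)$ is a root of $M$, then $C_d(t)$ is a fixed point of $f_t$. It is negative by \eqref{E:core} and \eqref{E:down}. So $\pi_{j,1}=\ip{M,-1}=\sigma_{j,1}$.

Now let $\ell\ge2$ and $d=j+\ell-u$. Formula \eqref{E:pi} amounts to
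\[ \psi_d(j,\ell)=\ip{C_d,C_u+C_j}=\nu_d\,[x_u+x_j<0]\,. \]
For $u=1$ this holds because $C_1+C_j<0$. For $u\ne1$ it follows from \eqref{E:flip}, because $C_d=C_{u+d-j}=C_\ell>0$ at every root of $C_u+C_j$ in $(-2,a)$.

(4) For $\ell=1$ we get $\nu_j+\nu_j\sigma_{j,1}+\sigma_{j,1}$, which is $\sigma_{j,1}$ by Lemma~\ref{L:sign}(2). For $\ell\ge2$ we get $(\nu_j+\nu_{j+\ell})\sigma_{j,\ell}+\nu_j\nu_{j+\ell}$. This equals $\sigma_{j,\ell}$ for each of the four sign patterns of $x_j$ and $x_{j+\ell}$.
\end{proof}

\section{Balanced sets}

\begin{Definition}
A finite set $S$ of positive integers is \emph{balanced} (for $a$) if
\[ \sum_{d\in S}\nu_d=0\qquad\text{and}\qquad\sum_{d\in S}\psi_d(j,\ell)=0\quad\text{for all $j\ge2$ and $1\le\ell<m$.} \]
\end{Definition}

The balanced sets form an $\F_2$-vector space under symmetric difference. It contains all subsets of $\{1,\dots,m-1\}$. Suppose that the class of $a$ is in $\CR_-$ and that $n$ is exceptional. Then $S_n$ is balanced: this is trivial for $n<m$, and otherwise it follows from \eqref{E:mob}, Lemma~\ref{L:unit} and Corollary~\ref{C:parity}.

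By Lemma~\ref{L:psi}(3), a balanced set $S$ satisfies
\begin{equation}\label{E:bal}
\sum_{d\in S,\ d\le j}\delta_d(j,\ell)=\sum_{d\in S}\pi_{j,\ell}(d)\qquad(j\ge2,\ 1\le\ell<m)\,.
\end{equation}
The right-hand side vanishes when $S$ is even mod $\ell$. The next lemma is the heart of the argument.

\begin{Lemma}\label{L:key}
Let $S$ be a nonempty balanced set with $d=\min S\ge2$. Assume that $S$ is even mod $\ell$ for all $\ell\le\max\{2,m-2\}$. Then an odd number of elements of $S$ are congruent to $d$ modulo $m-1$.
\end{Lemma}

\begin{proof}
Equation \eqref{E:bal} with $j=d$ gives $\sigma_{d,1}=\sigma_{d,2}=0$. By Lemma~\ref{L:sign}, $x_d$ and $x_{d+1}$ are positive, and the least $i\ge0$ with $x_{d+i}<0$ satisfies $2\le i\le m-2$.

Now let $j=d+1$. Since $\nu_d=0$, we have $\delta_d(j,\ell)=\pi_{j,\ell}(d)$. This is $\sigma_{j,1}$ for $\ell=1$, and $\nu_{d+\ell}(1+\sigma_{j,\ell})$ for $\ell\ge2$. So \eqref{E:bal} with $\ell=i$ reads
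\[ 1+\sigma_{j,i}+[j\in S]\,\sigma_{j,i}=0\,. \]
Hence $\sigma_{j,i}=1$ and $j\notin S$. Then \eqref{E:bal} with $\ell=1$ gives $\sigma_{j,1}=0$. We conclude that
\[ x_{j+i}<-x_j<0\,,\qquad\text{and therefore}\qquad x_{j+i+1}>x_{j+1}>-x_j\,. \]
So $\nu_{j+i}=1$ and $\sigma_{j,i+1}=0$. For $0\le u\le i$, the sum $x_u+x_j$ is negative only when $u=1$. By \eqref{E:pi}, $\pi_{j,i+1}$ is thus the indicator function of the class of $d$ modulo $i+1$. Equation \eqref{E:bal} with $\ell=i+1$ now says that this class contains an odd number of elements of $S$. By our assumption, $i+1=m-1$.
\end{proof}

\begin{Corollary}\label{C:finite}
$S_n$ is balanced for at most $\binom m2$ indices $n\ge3$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{L:key}, a balanced set is empty if it does not contain $1$ and is even mod $\ell$ for all $\ell<m$. These are $1+\binom m2$ linear conditions, so the space of balanced sets has at most this dimension. The set $\{1\}$ is balanced. Together with the $S_n$ it forms a linearly independent family, since the maxima are distinct.
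\end{proof}

\begin{Lemma}\label{L:gap}
A nonempty balanced set $S$ with $d=\min S>m$ has an element in $(d,d+m-2]$. In particular, $S_n$ is not balanced when $k(n)>m$.
\end{Lemma}

\begin{proof}
Since $\sigma_{m,1}=1$, equation \eqref{E:bal} with $(j,\ell)=(m,1)$ shows that $\#S$ is even. If there is no such element, then $\delta_d(j,1)=0$ for $d\le j\le d+m-2$. Taking $j=d$, we get $\sigma_{d,1}=0$, so $\nu_d=0$. Lemma~\ref{L:psi}(1) then gives $\delta_d(j,1)=\sigma_{j,1}$ for all these $j$. So all these $x_j$ are positive, contrary to Lemma~\ref{L:sign}(1).
\end{proof}

For small $m$ we can rule out all indices that are not balanced for trivial reasons.

\begin{Proposition}\label{P:small}
If $m\le5$ and $n\ge m$, then $S_n$ is not balanced.
\end{Proposition}

\begin{proof}
Assume that it is. Put $L=S_n\cap[1,m]$ and $H=S_n\setminus L$. The set $H$ is nonempty, since otherwise $n=m$ and $\sum_{d\in S_n}\nu_d=\nu_m=1$. Let $d=\min H$.

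\emph{Step 1: $L$ and $H$ are even mod $2$.} We apply \eqref{E:bal} to the balanced set $S_n\cap[m,\infty)$. Let $p_0$ and $p_1\in\F_2$ count its elements that are congruent to $m$ and to $m-1$ modulo $2$, respectively. For $j=m-1$ and $\ell=1,2$ we get
\[ \sigma_{m-1,1}(p_0+p_1)=0\qquad\text{and}\qquad(1+\sigma_{m-1,2})p_0+\sigma_{m-1,2}\,p_1=0\,. \]
By Lemma~\ref{L:sign}(3), the sum of these equations is $p_1=0$. Then $(j,\ell)=(m,1)$ gives $p_0=[m\in S_n]$. So $H$ is even mod $2$, and hence so is $L$.

It follows that $L$ is one of $\emptyset$, $\{2,4\}$, $\{1,3\}$, $\{1,5\}$. Lemma~\ref{L:gap} excludes $L=\emptyset$. If $L=\{2,4\}$, then $n/4$ is odd and squarefree, $d$ is twice its least prime factor, and all other elements of $H$ are at least $d+4$. In the last two cases $n$ is odd and squarefree, and $d$ is its second smallest prime factor.

\emph{Step 2: the case $m\notin L$.} Here $H$ is balanced, so it meets $(d,d+3]$ by Lemma~\ref{L:gap}. This leaves only $L=\{1,3\}$ with $m\in\{4,5\}$, where $d$ and $d+2$ are both prime factors of $n$. Then $d+2\equiv1\bmod3$, and one of $d$, $d+2$ is $1\bmod4$. So $S_n$ is even mod $3$ and mod $4$.

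If $m=4$, then $H$ has an even number of elements congruent to $d\equiv2\bmod3$, contrary to Lemma~\ref{L:key}. If $m=5$, then \eqref{E:bal} for $H$ and \eqref{E:pi} give
\[ 0=\pi_{2,4}(1)+\pi_{2,4}(3)=1+\sigma_{2,4}\qquad\text{and}\qquad0=\pi_{3,3}(1)+\pi_{3,3}(3)=\sigma_{3,3}\,. \]
This says $-x_3<x_6<-x_2$, which contradicts \eqref{E:core}.

\emph{Step 3: the case $m\in L$.} Now $L$ is $\{1,3\}$, $\{2,4\}$, $\{1,5\}$ for $m=3,4,5$, respectively. So $H$ is even mod $\ell$ for $\ell=1,2$, and also for $\ell=4$ when $m=5$. Moreover $\sum_{e\in H}\nu_e=\nu_m=1$. For these $\ell$ and all $j\ge2$, the balance condition for $S_n$ becomes
\begin{equation}\label{E:bal2}
\psi_m(j,\ell)+\sigma_{j,\ell}+\sum_{e\in H,\ e\le j}\delta_e(j,\ell)=0\,.
\end{equation}
For $j=d$ this gives $\psi_m(d,\ell)=0$. By Lemma~\ref{L:psi}(2), $d$ is not congruent to $1$ or to any $1-\ell$ modulo $m$. This is impossible for $m=3$, and it forces $d\equiv-2\bmod m$ for $m=4,5$.

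We claim that $x_d>0$. For $2\le j<d$ we have $\sigma_{j,\ell}=\psi_m(j,\ell)$. If $m=5$, then $\sigma_{d-1,1}=\sigma_{d-1,2}=0$, and Lemma~\ref{L:sign} gives the claim. If $m=4$, then $\sigma_{d-4,1}=\sigma_{d-3,1}=0$, so $x_{d-2}<0$ by Lemma~\ref{L:sign}. The claim then follows from $\sigma_{d-2,2}=0$.

Neither $d+1$ nor $d+2$ is in $H$. For $m=4$ we saw this in Step~1. For $m=5$, the number $d+1$ is even, and $d+2\in H$ would make $(d+2)/5$ a divisor of $n/5$ strictly between $1$ and $d$. Finally, take $(j,\ell)=(d+2,1)$ in \eqref{E:bal2}. We have $\psi_m(d+2,1)=1$, and $\delta_d(d+2,1)=\sigma_{d+2,1}$ because $\nu_d=\psi_d(2,1)=0$. So \eqref{E:bal2} reads $1=0$.
\end{proof}

\section{The main result}

\begin{Theorem}\label{T:main}
Let $a=r/s\in\CB$.
\begin{enumerate}[\upshape(1)]
\item If $a<-2$ or $a>\theta_3$, then the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\rho_a$ is surjective;
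\item $\rho_a^2$ is surjective;
\item the numbers $-rs$, $r(r+s)$ and $-s(r+s)$ are all nonsquares.
\end{enumerate}
\item If $a>\theta_4$, then $\rho_a$ is surjective if and only if $\rho_a^3$ is. If $a>\theta_5$, then $\rho_a$ is surjective if and only if $\rho_a^4$ is.
\item The number of exceptional indices for $a$ is finite, and it is at most $\binom M2$ when $a>\theta_M$. If all iterates of $f_a$ are irreducible, for example if $|r|$ is not a square, then the image of $\rho_a$ has finite index in $\Aut(T)$.
\end{enumerate}
Moreover, $\rho_a$ is surjective for all $a\in\CB$ outside a set of density zero.
\end{Theorem}

\begin{proof}
We first determine the exceptional indices. For the classes in $\CR_0$ there are none, by Proposition~\ref{P:R0}. So let the class of $a$ be in $\CR_\pm$.

Suppose that $a\notin(-2,-1)$ and that $n$ is exceptional. By the definition of $\CB$, Corollary~\ref{C:parity} then concerns all real roots of $B_n$. Choose a rational $a'\in(\theta_3,-1)$ larger than all these roots. Then $S_n$ is balanced for $a'$, contrary to Proposition~\ref{P:small} with $m=3$. So $a$ has no exceptional index.

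Suppose that $\theta_m<a<\theta_{m-1}$. Then the class is in $\CR_-$, and $S_n$ is balanced for every exceptional $n$. Corollary~\ref{C:finite} gives the bound in (3). When $m\le5$, Proposition~\ref{P:small} shows that no $n\ge m$ is exceptional. Now (1) and (2) follow from Corollary~\ref{C:crit} and Proposition~\ref{P:crit}.

\emph{Finite index.} We recall the argument from \cite{St92}. Let $K_n$ be the splitting field of $f^{\circ n}$. It is obtained from $K_{n-1}$ by adjoining the square roots of the $\xi-a$, where $\xi$ runs through the roots of $f^{\circ(n-1)}$. The relations between the $\xi-a$ modulo squares form an $\F_2$-representation of the $2$-group $\Gal(K_{n-1}/\Q)$, which is transitive on the $\xi$. If there is a nontrivial relation, then there is an invariant one, so $x_n=\prod_\xi(\xi-a)$ is a square in $K_{n-1}$.

Only primes dividing $2sb_1\cdots b_{n-1}$ can ramify in $K_{n-1}$. So this cannot happen for a nonexceptional $n\ge3$, and $[K_n:K_{n-1}]=2^{2^{n-1}}$ for all large $n$. This gives finite index. If $v_q(r)$ is odd, then the $q$-adic Newton polygon of $f^{\circ n}$ is a single segment of slope $-v_q(r)/2^n$, so all iterates are irreducible.

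\emph{Density.} Condition (iii) holds outside a set of density zero, and $\theta_M\to-2$. So it suffices to fix $M$ and to show that almost all $a\in(\theta_M,-1)$ with class in $\CR_-$ have no exceptional index.

Let $n$ be exceptional. By Lemma~\ref{L:gap}, $k=k(n)\le M$. By Corollary~\ref{C:parity} with $U=-1$, the number of real roots of $B_n$ below $a$ is even. So $(-1)^{\deg B_n}b_n$ is a square. By \eqref{E:mob}, $\deg B_n$ is odd exactly when $k=1$.

If $k=1$, then $b_n\equiv r^{\deg B_n}\bmod s$ shows that $-r$ is a square modulo every prime dividing $s$. For each odd prime $q$, this excludes $(q-1)/2$ of the $q^2-1$ classes of $(r,s)$ modulo $q$.

If $k\ge2$, then $\prod_{d\in S_n}x_d$ is a square. Let $V=(C_k+C_{k+1})/t$. Suppose that $V(a)\equiv0$ modulo a prime $q\equiv3\bmod4$ with $q\nmid s$. Then $x_d\equiv-x_k$ for all $d>k$. Also $x_k\not\equiv0$, since otherwise $a\equiv0$, whereas $V(0)=2$. As $\#S_n$ is even, the product is a nonresidue modulo $q$, a contradiction. So at least $q-1$ classes of $(r,s)$ are excluded for each prime $q\equiv3\bmod4$ modulo which $V$ has a root. These primes have positive density by Chebotarev's theorem: $V$ has odd degree, so complex conjugation fixes a root of $V$ and moves $\sqrt{-1}$.

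For each of the $M$ values of $k$, the excluded classes do not depend on $n$, and the sum of their proportions diverges. By the Chinese remainder theorem, the remaining $a$ have density zero.
\end{proof}

Since $\theta_3<\alpha$, part~(1) contains \cite[Conjecture~6.2]{St26}. Its range cannot be enlarged, as the elliptic curve $y^2=-B_3(t)$ discussed in \cite[Section~8]{St26} shows.

\begin{Proposition}
The $a\in\CB$ for which $\rho_a^2$ is surjective and $\rho_a^3$ is not are dense in $(-2,\theta_3)$.
\end{Proposition}

\begin{proof}
Consider $E\colon y^2=-B_3(-X)=X^3-2X^2+X-1$. The group $E(\R)$ is a circle, on which $X$ takes all values $\ge-\theta_3$. The point $Q=(17/4,53/8)$ has infinite order by the Nagell--Lutz theorem, so its multiples are dense.

Let $(X,y)$ be a nonzero multiple and put $a=r/s=-X$. Then $s$ is a square, and it is even because $Q$ lies in the kernel of reduction modulo $2$. So $s^3y^2\equiv-r^3\bmod4$ is an odd square, and $(r,s)\equiv(3,0)\in\CR_-$. Since $-ax_3=(ay)^2$, the map $\rho_a^3$ is not surjective.

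The map $\rho_a^2$ is surjective unless one of $X$, $X-1$, $X(X-1)$ is a square. Each of these conditions defines a ramified double cover of $E$. By Faltings's theorem they exclude only finitely many points.
\end{proof}

For example, $2Q$ gives $a=-81185/44944\approx-1.806$.

\section{Periodic windows}\label{S:windows}

For $a\in(-2,\alpha)$, Corollary~\ref{C:parity} also carries information about the classes in $\CR_+$. We can use it when the critical orbit cycles through disjoint intervals.

\begin{Definition}
Let $p\ge2$. For $i\in\Z/p\Z$, let $J_i$ be the convex hull of $\{x_j:j\ge0,\ j\equiv i\bmod p\}$. We call $a$ \emph{$p$-separated} if the intervals $J_i$ are pairwise disjoint.
\end{Definition}

This holds throughout a renormalization window of period $p$, such as the period three window, which contains $[-1.79,-1.75]$. In particular it holds when $f_a$ has an attracting real cycle of exact period $p$, because $0$ then lies in the immediate basin of the cycle \cite{Si78}. The parameters with an attracting cycle are open and dense in $(-2,\alpha)$, by the theorem of Graczyk--\'Swi\k{a}tek and Lyubich \cite{GS97,Ly97}.

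\begin{Theorem}\label{T:windows}
For each $p\ge2$ there is an effectively computable $N(p)$ with the following property. If $a\in(-2,\alpha)$ is rational and $p$-separated, then no $n>N(p)$ is exceptional for $a$. So $\rho_a$ is surjective if and only if $\rho_a^{N(p)}$ is.
\end{Theorem}

\begin{proof}
Let $q$ be the least prime not dividing $pn$, and put $\ell=q^{\varphi(p)}$. Since $q=O(\log pn)$ and $\varphi(n)\ge\sqrt{n/2}$, all $n$ beyond an effective bound $N(p)\ge2$ satisfy
\[ \ell\equiv1\bmod p\,,\qquad\ell>p\,,\qquad\gcd(\ell,n)=1\,,\qquad(p+1)\ell\le\varphi(n)\,. \]
Assume that such an $n$ is exceptional. By Proposition~\ref{P:R0}, the class of $a$ is in $\CR_+$ or $\CR_-$. We take $\ip{\cdot,\cdot}$ on $(a,1)$ in the first case and on $(-3,a)$ in the second.

Put $P_d=C_d/t$ and $\eps_d=[x_d>0]=[P_d(a)<0]$. For $i\ne j$ with $\gcd(d,i-j)=1$, let
\[ F(d;i,j)=\ip{P_d,C_i-C_j}\,. \]
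This is defined by Lemma~\ref{L:unit}, as $P_d(0)=1$. It depends only on $i$ and $j$ modulo $d$. Suppose that $d\equiv d'\bmod(i-j)$ and $d,d'\ge\max\{2,\min\{i,j\}\}$. Then $P_d=P_{d'}$ at the roots of $C_i-C_j$. Also $P_d$ and $P_{d'}$ have the same sign at $1$, and likewise at $-3$. So \eqref{E:flip} gives
\begin{equation}\label{E:move}
F(d;i,j)+F(d';i,j)=(\eps_d+\eps_{d'})\,[x_i<x_j]\,.
\end{equation}

We study $h(j)=F(n;j+\ell,j)$. For $2\le j\le n$, let $d\equiv n\bmod\ell$ with $j\le d<j+\ell$, and put $u=j+\ell-d\in[1,\ell]$. We use \eqref{E:move} to pass from $n$ to $d$, replace $j+\ell$ by $u$, and use \eqref{E:move} again to pass from $d$ to $\ell$. Since $\eps_\ell=\eps_1=0$, the result is
\[ h(j)=(\eps_n+\eps_d)[x_{j+\ell}<x_j]+\eps_d[x_u<x_j]+F(\ell;u,j)\,. \]
Write $i\prec j$ when $J_i$ lies to the left of $J_j$. Define $G$ on $(\Z/p\Z)^2$ by $G(j,0)=G(j,1)=0$ and
\[ G(j,d)=\eps_d\bigl([j+1\prec j]+[j+1-d\prec j]\bigr)\qquad\text{for }d\not\equiv0,1\,. \]
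Then
\begin{equation}\label{E:h}
h(j)=\eps_n[j+1\prec j]+G(j,d)+F(\ell;u,j)\qquad(2\le j\le n)\,.
\end{equation}
Both $u$ and the last term depend only on $j$ modulo $\ell$. So $h(j+p\ell)=h(j)$ for $2\le j\le n-p\ell$, which is a run of at least $n-\varphi(n)$ consecutive integers.

On the other hand, Corollary~\ref{C:parity} gives $\sum_{e\in S_n}F(e;j+\ell,j)=0$ for all $j\ge0$. So $h$ is a sum of sequences whose periods are proper divisors of $n$. It therefore satisfies the linear recurrence with characteristic polynomial $(X^n-1)/\Phi_n(X)$, of degree $n-\varphi(n)$. The periodic sequence $h(j+p\ell)+h(j)$ satisfies the same recurrence, so it vanishes identically. Since $h$ also has period $n$, and $\gcd(n,p\ell)$ divides $p$, it has period $p$.

Now add \eqref{E:h} for $j$ and $j+\ell$, where $2\le j\le p\ell+1$. The terms involving $F$ cancel, so $G(j,d)+G(j+1,d+1)$ depends only on $j$ modulo $p$. As $\ell>p$ is coprime to $p$, every pair $(j,d)$ modulo $p$ occurs. Comparing $d\equiv0$ with $d\equiv1$, we find that $G(j,2)=0$ for all $j$.

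For $p\ge3$, this and $\eps_2=1$ give $[j+1\prec j]=[j-1\prec j]$, which is trivially true for $p=2$. With $j=3$, we see that $x_2-x_3$ has the same sign as $x_4-x_3=(x_3-x_2)(x_3+x_2)$. So
\[ x_2+x_3=a(a^3+2a^2+2a+2)<0\,, \]
which contradicts $a<\alpha$.
\end{proof}

For fixed $N$, the $a$ with $\rho_a^N$ not surjective form a thin set. Indeed, $C_n'\equiv1\bmod2$ shows that the $C_n$ are separable, so $-C_1,C_2,\dots,C_N$ are independent modulo squares in $\Q(t)$. Thin sets have density zero, which gives the following.

\begin{Corollary}
There is a family of open intervals, with dense union in $(-2,\alpha)$, on each of which $\rho_a$ is surjective for all rational $a$ outside a set of density zero.
\end{Corollary}

\begin{Remark}\label{R:open}
We have not been able to prove Proposition~\ref{P:small} for $m\ge6$, nor to extend Theorem~\ref{T:windows} to all of $(-2,\alpha)$. For $a>-1$ with class in $\CR_+$, and for $a<-2$ with class in $\CR_-$, Corollary~\ref{C:parity} is vacuous, so these parameters need a different idea. They include $a=3$ and $a=4$.
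\end{Remark}

\end{document}
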